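\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\def\proc{$pp\to e^+\nu_e\mu^-\bar\nu_\mu b\bar b j+X$}
\def\gev{\text{~GeV}}
\newcommand{\e}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cS}{\mathcal S}
\newcommand{\ah}{\hat a}

\title{Two-loop non-factorizable QCD corrections\\
for off-shell top pair production with a jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-loop non-factorizable QCD corrections to \proc{} are calculated in the
double-pole approximation at leading colour. They are the part of the resonant
two-loop amplitude that cannot be taken from on-shell calculations, and in QCD
they were so far known only at one loop. The result is a product of two universal
factors. Each depends on one top-quark virtuality and one angle, and is given in
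closed form by polylogarithms up to weight four. It holds in all partonic channels,
for a jet emitted in production or in decay, and equally for top pairs with any
other number of jets. An NNLO cross section is not computed.
\end{abstract}

\section{Introduction}

A large fraction of the top-quark pairs at the LHC is produced together with a hard
jet. These events are used to measure the top-quark mass~\cite{Alioli}, and they are
a background to Higgs boson studies and to searches for new physics. Since only the
decay products are detected, a realistic prediction has to treat the top quarks as
resonances of finite width $\Gamma_t$.

The NLO QCD corrections to $t\bar tj$ production were first obtained for stable top
quarks~\cite{DUW}, and then with decays in the narrow width approximation~\cite{MSS}.
The complete NLO calculation for \proc{} was carried out in Ref.~\cite{BHKW1} and is
summarized by Kraus in Ref.~\cite{Kraus}. At $8$~TeV it lowers the cross section by
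$13\%$ and leaves a scale uncertainty of about $20\%$. Studies of dynamic scales and
of the mass extraction followed~\cite{BHKW2}, and NLO is still the highest order
available for the off-shell process. For stable top quarks NNLO predictions have
recently appeared~\cite{ttjNNLO}, based on leading-colour two-loop
amplitudes~\cite{ttjVV}. Two-loop amplitudes are also known for the top-quark decay,
without~\cite{BF} and with~\cite{decayjet} an additional jet.

The exact two-loop amplitude for the $2\to7$ process is out of reach. A practical
route to NNLO is to keep all tree-level and one-loop amplitudes exact, and to use the
double-pole approximation (DPA) for the two-loop amplitude alone. This was done for
off-shell $t\bar t$ production in Ref.~\cite{BGKLS}. Besides on-shell amplitudes, the
DPA requires the non-factorizable corrections, in which soft gluons connect production
and decay. At one loop these are well known~\cite{BBC,FPS,DS}. At two loops they were
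not available to the authors of Ref.~\cite{BGKLS}, who inferred their contribution to
the inclusive cross section from a numerical extrapolation to $\Gamma_t\to0$.

Two earlier two-loop calculations come closest to this problem. Ahmadova, Buonocore,
Grazzini and Savoini~\cite{ABGS} treated soft photons and a single resonance, where the
answer is an iteration of the one-loop term plus light-fermion loops. They left QCD and
multiple resonances open. Jain, Scimemi and Stewart~\cite{JSS} calculated the jet
function of a boosted top quark. It is non-abelian, but it corresponds to the
degenerate configuration in which colour enters and leaves the resonance along the same
direction.

In this paper the two-loop non-factorizable QCD corrections are calculated for arbitrary
angles and virtualities. We work at leading colour, which is also the accuracy of the
known two-loop production amplitudes. The main result is given in
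Eqs.~\eqref{eq:w2}--\eqref{eq:master}. It extends the treatment of off-shell effects in
the resonant virtual amplitude of Refs.~\cite{BHKW1,Kraus} by one order in $\alpha_s$.

\section{Calculational framework}

We use $d=4-2\e$ dimensions and $n_f$ massless quarks, including the bottom quark. The
$\overline{\rm MS}$ coupling is $a_s=\alpha_s(\mu)/4\pi$, with
$\beta_0=\frac{11}3C_A-\frac23n_f$. The complex pole of the top quark is
$\mu_t^2=m_t^2-im_t\Gamma_t$, and $\Delta_t=(p_t^2-\mu_t^2)/2m_t$.

Our starting point is the standard leading-power factorization of a resonant
amplitude~\cite{CKSS,BCSZ,FPS}. Let $\mathcal M_{\rm fact}$ be the spin-correlated product
of the on-shell production and decay amplitudes, including their loop corrections, divided
by $(p_t^2-\mu_t^2)(p_{\bar t}^2-\mu_t^2)$. For hard, separated partons, away from the
$t\bar t$ threshold and up to powers of $\Delta/m_t$,
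\begin{equation}
 |\mathcal M\rangle=-\Delta_t\Delta_{\bar t}\int_0^\infty\! d\tau_t\,d\tau_{\bar t}\;
 e^{i\Delta_t\tau_t+i\Delta_{\bar t}\tau_{\bar t}}\;
 \mathbf W(\tau_t,\tau_{\bar t})\,|\mathcal M_{\rm fact}\rangle\;.
 \label{eq:fact}
\end{equation}
The colour operator $\mathbf W$ is the time-ordered vacuum expectation value of Wilson
lines along the trajectories of all coloured particles. The line of the top quark has
velocity $v$ and ends after the proper time $\tau_t$, where the lines of its decay
products begin. The antitop is treated in the same way. All other lines are light-like
and semi-infinite. The non-factorizable corrections are the loop corrections to
$\mathbf W$.

At \emph{leading colour} one keeps the terms $\alpha_s^kN_c^{k-j}n_f^j$ relative to the
Born term and drops corrections of relative order $1/N_c^2$. The amplitude is decomposed
into colour flows, with every gluon drawn as two fundamental lines. In the colour sum only
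equal flows interfere, so each colour line is closed into its own trace. The expectation
value of a product of traces then factorizes~\cite{tHooft}. A colour line that joins two
massless partons from the same vertex gives scaleless integrals and equals one.

The top and the antitop never share a colour line at this accuracy. With all partons
outgoing, the orderings for $t\bar tj$ production are $(t,g,g,g,\bar t)$,
$(t,g,\bar q)(q,\bar t)$ and $(t,\bar q)(q,g,\bar t)$. At any other multiplicity the heavy
quark line also emits at least one gluon, which interrupts its colour flow. Two non-trivial
lines therefore remain. One runs from a massless parton $i$ of the production process,
through the top quark, to a massless decay parton $f$. Here $f=b$ for $t\to bW$, and $f=g$
for $t\to bWg$. The other line is the corresponding one for the antitop, and by charge
conjugation it gives the same function. For each colour flow,
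\begin{equation}
 \mathbf W\to W(x_t,\tau_t)\,W(x_{\bar t},\tau_{\bar t})\;,\qquad
 x_t=\frac{p_i\cdot p_f}{2\,(v\cdot p_i)(v\cdot p_f)}=\sin^2\frac{\theta_{if}}2\;,
 \label{eq:lc}
\end{equation}
where $\theta_{if}$ is the angle between $i$ and $f$ in the top-quark rest frame. No other
angular variable can occur, because $W$ is invariant under rescalings of $p_i$ and $p_f$.
We calculate $W$ for general $C_F$ and $C_A$. In Eq.~\eqref{eq:lc} it is needed for
$C_A=2C_F=N_c$.

Let $i$ be incoming. In units of $\tau$ the \emph{contour} consists of the points $-sn$,
$uv$ and $v+s'n'$, with $s,s'>0$ and $0<u<1$. The light-like vectors $n\propto p_i$ and
$n'\propto p_f$ are normalized to $n\cdot v=n'\cdot v=\frac12$, so that $n\cdot n'=x/2$.
For scalar variables we write $\bar u=1-u$. The squared distances between the three segments
are
\begin{equation}
 u(u+s)\;,\qquad \bar u(\bar u+s')\;,\qquad X=1+s+s'+xss'\;.
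\end{equation}
All of them are positive. The diagrams can thus be evaluated with Euclidean Feynman rules
and the length $i\tau$. Each loop carries the factor
\begin{equation}
 \ah=a_s\Big(1-\frac{\beta_0}{\e}a_s+\dots\Big)\,e^{-\gamma_E\e}\,\Gamma(1-\e)\,e^{2\e\ell}\;,
 \qquad \ell=\ln\frac{i\mu\tau e^{\gamma_E}}{2}\;.
 \label{eq:ahat}
\end{equation}
An outgoing parton $i$ gives the same $W$. To see this, replace $n$ by $\lambda n$. Every
denominator, also after Feynman parametrization, has the form $-A-\lambda B+i0$ with
$A,B\ge0$. A diagram is therefore analytic for ${\rm Im}\,\lambda<0$. It is constant for
$\lambda>0$, and so it has the same value at $\lambda=-1$.

At \emph{one loop} $\ln W=-4\ah C_F\int D_{12}$. Here
$D_{jk}=\dot y_j\cdot\dot y_k\,(y_{jk}^2)^{\e-1}$, $y_{jk}=y_j-y_k$, and the integral runs
over ordered points $y_j$ of the contour. The pairs of segments $vv$, $nv$ plus $vn'$, and
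$nn'$ give the three terms of
\begin{equation}
 \ln W\big|_{\text{1-loop}}=2\ah C_F\Big[\frac1{\e(1-2\e)}+\frac1{\e^2}+\frac{J_\e}{\e}\Big]\;.
 \label{eq:oneloop}
\end{equation}
With $k(s)=x/(1+xs)$, $Y=1-1/x$ and $w=1/(1+s)$, we have defined
\begin{equation}
 J_\eta=\int_0^\infty\! ds\,k(s)(1+s)^\eta=\int_0^1\frac{dw\,w^{-1-\eta}}{1-Yw}
 =-\frac1\eta+\ln x+\eta\,\Li_2(Y)+\eta^2\Li_3(Y)+\dots
 \label{eq:J}
\end{equation}

At \emph{two loops}, non-abelian exponentiation~\cite{webs} leaves three types of diagrams
in $\ln W$. We evaluate them in position space and in Feynman gauge, as is customary for
light-like Wilson loops~\cite{KK,ABHKST}. The gluon self-energy, the three-gluon vertex and
the crossed ladder give
\begin{equation}
\begin{split}
 \frac{\ln W|_{\text{2-loop}}}{\ah^2C_F}={}&
 -\frac{4\Pi}{\e(1-2\e)}\int \dot y_1\cdot\dot y_2\,(y_{12}^2)^{2\e-1}\\
 &+2\kappa C_A\int\big[(\dot y_1\cdot\dot y_3)\,\dot y_2\cdot(\partial_1-\partial_3)
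 +\text{cyclic}\big]\,G\;-\;8C_A\int D_{13}D_{24}\;.
\end{split}
\label{eq:webs}
\end{equation}
The points are ordered with $y_1$ furthest along the contour, and
\begin{gather}
 \Pi=\frac{(5-3\e)C_A-2(1-\e)n_f}{3-2\e}\;,\qquad
 \kappa=\frac{\Gamma(1-2\e)}{\Gamma(1-\e)^2}\;,\nonumber\\
 G=\int_0^1 d^3\alpha\,\delta\Big(1-\sum_j\alpha_j\Big)(\alpha_1\alpha_2\alpha_3)^{-\e}Q^{2\e-1}\;,
 \qquad Q=\sum_{j<k}\alpha_j\alpha_k\,y_{jk}^2\;.
\end{gather}
The longitudinal part of the self-energy is a total derivative along the contour and drops
out.

If $x$ is set to zero before integration, then $n'=n$ and $W$ becomes the bare heavy-quark
jet function $\tilde B$ of Ref.~\cite{JSS}, normalized to one at tree level. Hence only the
difference from $x=0$ is needed. We bring it into the form
\begin{equation}
 \big[\ln W-\ln\tilde B\big]_{\text{2-loop}}=\ah^2C_F\int_0^\infty ds\,k(s)\,\sigma(s)\;,
 \label{eq:spectral}
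\end{equation}
where the density $\sigma$ does not depend on $x$. A diagram depends on $x$ only if a
connected gluon subgraph joins $n$ and $n'$. Counting mirror images together, this leaves
five classes:
\begin{itemize}\setlength{\itemsep}{0pt}
 \item[(a)] a self-energy in the $nn'$ gluon,
 \item[(b)] a three-gluon vertex attached to $n,n,n'$,
 \item[(c)] two crossed $nn'$ gluons,
 \item[(d)] an $nn'$ gluon crossed with an $nv$ gluon,
 \item[(e)] a three-gluon vertex attached to $n,v,n'$.
\end{itemize}
Long-distance singularities are regulated by $\e<0$. Short-distance singularities are defined
by analytic continuation, as usual.

\emph{Classes (a) and (b)} are proportional to
$\frac x2\int ds\,ds'X^{2\e-1}=-J_{2\e}/4\e$. For (a) this is immediate. In (b) the two points
on $n$, with parameters $s_2<s_3$, are light-like separated. The $\alpha_1$ integration then gives
\[
 G=\frac1\e\int_0^1d\beta\,(\beta\bar\beta)^{-\e}X^{2\e-1}\Big|_{s=\bar\beta s_2+\beta s_3}\;.
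\]
The differential operator reduces to $\frac x2(\partial_{s_3}-\partial_{s_2})$. Integrating
over $s_3$ yields the factor
$\int d\beta\,(\beta\bar\beta)^{-\e}(1/\beta-2)=-1/[\kappa\e(1-2\e)]$. With the mirror image
included,
\begin{equation}
 \sigma_a+\sigma_b=\frac{(1+s)^{2\e}}{\e^2(1-2\e)}\Big[\Pi+\frac{C_A}{\e}\Big]
 =(1+s)^{2\e}\Big[\frac{3(1-\e)\beta_0+4\e C_A}{\e^2(1-2\e)(3-2\e)}+\frac{C_A}{\e^3}\Big]\;.
 \label{eq:ab}
\end{equation}

In \emph{class (c)} the outer end of each gluon is integrated first. With $X=1+S$ and
$(1+xs)(1+xs')=1+xS$ one finds
\[
 \int D_{13}D_{24}=\frac{x^2}{4\e^2}\int\frac{ds\,ds'\,X^{2\e}}{(1+xs)(1+xs')}
 =\frac1{4\e^2}\int_0^\infty dS\,(1+S)^{2\e}\,k(S)\ln(1+xS)\;.
\]
We insert $k(S)\ln(1+xS)=\int_0^Sds\,[k(s)-k(S)]/(S-s)$ and separate the two terms with a
factor $(S-s)^\delta$. The coefficient of $k(s)$ is then
$(1+s)^{2\e}[(1+s)^\delta\,{\rm B}(\delta,-2\e-\delta)-s^\delta/\delta]$, where ${\rm B}$ is the
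Beta function, and the limit $\delta\to0$ is finite. In \emph{class (d)} the integrations over
the outer point on $n$ and over the point on $n'$ directly give the form \eqref{eq:spectral}.
The two densities are
\begin{align}
 \sigma_c&=-\frac{2C_A}{\e^2}(1+s)^{2\e}\Big[\ln\frac{1+s}{s}+\psi(1)-\psi(-2\e)\Big]\;,
 \label{eq:c}\\
 \sigma_d&=-\frac{4C_A}{\e^2}(1+s)^{\e}\int_0^1du\,u^{\e-1}(u+s)^\e\;.
 \label{eq:d}
\end{align}

\emph{Class (e)} is the only difficult one. Here $y_1=v+s'n'$, $y_2=uv$ and $y_3=-sn$. With
$\omega=\alpha_1+\alpha_2u$,
\[
 Q=Q_0+sP+s'P'+x\alpha_1\alpha_3ss'\;,\qquad
 P=\alpha_3\omega\;,\quad P'=\alpha_1\bar\omega\;,\quad Q_0=uP+\bar uP'\;.
\]
The differential operator in Eq.~\eqref{eq:webs}, applied to $Q$, gives
\begin{equation}
\begin{split}
 &\big(x-\tfrac12\big)(P+P')+\frac x2\big[s'\alpha_1(\alpha_3-\alpha_2)+s\,\alpha_3(\alpha_1-\alpha_2)\big]\\
 &\qquad=(x-1)(P+P')+\frac{\alpha_2}2
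 +\frac{\alpha_3-\alpha_2}{2\alpha_3}\,\partial_sQ+\frac{\alpha_1-\alpha_2}{2\alpha_1}\,\partial_{s'}Q\;.
\end{split}
\end{equation}
The last two terms integrate to boundary values at $s=0$ or $s'=0$. These do not depend on $x$,
so they cancel in Eq.~\eqref{eq:spectral} at fixed $\alpha_j$ and $u$. For the other terms we use
\[
 (2\e-1)\int ds\,ds'\,Q^{2\e-2}=-\frac{Q_0^{2\e}}{PP'}\,\Phi(x\rho)\;,\qquad
 \Phi(\xi)=\int_0^\infty dS\,\frac{(1+S)^{2\e-1}}{1+\xi S}\;,\qquad
 \rho=\frac{Q_0}{\omega\bar\omega}\;.
\]
At fixed $u$ we change variables to $\rho_1=\bar u\alpha_1/\omega\in(0,\bar u)$ and
$\rho_3=u\alpha_3/\bar\omega\in(0,u)$. They satisfy
\[
 \rho_1+\rho_3=\rho\;,\qquad \alpha_2=\frac{\omega\bar\omega\bar\rho}{u\bar u}\;,\qquad
 d\alpha_1d\alpha_3=\frac{\omega\bar\omega}{u\bar u\bar\rho}\,d\rho_1d\rho_3\;.
\]
All powers of $\omega\bar\omega$ cancel, and the contribution to Eq.~\eqref{eq:webs} becomes
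\begin{equation}
 -2\kappa C_A\int du\,d\rho_1d\rho_3\,(u\bar u)^{2\e-1}(\rho_1\rho_3\bar\rho)^{-1-\e}\rho^{2\e}
 \Big[(x-1)(\rho_3\bar u+\rho_1u)+\frac{\bar\rho}2\Big]\Phi(x\rho)\;.
 \label{eq:e3}
\end{equation}
The substitution $s=\rho S$ shows that
\[
 \rho^{2\e}x\,\Phi(x\rho)=\int_0^\infty\! ds\,k(s)(\rho+s)^{2\e-1}\;,\qquad
 \rho^{2\e}\big[\Phi(x\rho)-\Phi(0)\big]=-\int_0^\infty\! ds\,k(s)\,s\,(\rho+s)^{2\e-1}\;,
\]
which is the required form.

Next we set $\rho_3=\rho\beta$ and $\rho_1=\rho\bar\beta$, and write
$\rho_3\bar u+\rho_1u=\frac\rho2+\frac12(\rho_3-\rho_1)(1-2u)$. The second term makes the
integrand a total derivative in $u$. The two structures in Eq.~\eqref{eq:e3} thus lead to the
weights
\begin{align*}
 N(\rho)&=\frac{\rho^{-2\e}}2\int_0^1d\beta\,(\beta\bar\beta)^{-1-\e}
 \int_{\rho\beta}^{1-\rho\bar\beta}du\,(u\bar u)^{2\e-1}\;,\\
 f(\rho)&=N(\rho)+\frac1{2\e}\int_0^1d\beta\,\beta^{\e-1}\bar\beta^{-1-\e}(1-2\beta)(1-\rho\beta)^{2\e}\;.
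\end{align*}
By symmetry the $u$ integral may be replaced by
${\rm B}(2\e,2\e)-2\int_0^{\rho\beta}du\,(u\bar u)^{2\e-1}$. After expanding in $\rho\beta$, all
$\beta$ integrals are Beta functions:
\begin{align}
 N&=-\frac{G_2\rho^{-2\e}}{\kappa\e^2}+\frac{G_1}{\e}\sum_{j\ge1}\frac{t_j\,(j-2\e)}{j(j+2\e)}\rho^j
 \nonumber\\
 &=-\frac1{\e^2}+\frac{2\ln\rho-\ln\bar\rho}{\e}+5\zeta_2-2\ln^2\rho-\tfrac12\ln^2\bar\rho
 -4\Li_2(\rho)+\mathcal O(\e)\;,\label{eq:N}\\
 f&=\frac{G_1}{\e^2}-\frac{G_2\rho^{-2\e}}{\kappa\e^2}
 -2G_1\sum_{j\ge1}\frac{t_j\,(3j+2\e)}{j^2(j+2\e)}\rho^j\nonumber\\
 &=\frac{2\ln\rho}{\e}+6\zeta_2-2\ln^2\rho-6\Li_2(\rho)+\mathcal O(\e)\;.\label{eq:f}
\end{align}
Here $(a)_j$ denotes the Pochhammer symbol, and
\begin{gather*}
 t_j=\frac{(1-2\e)_{j-1}(1+\e)_{j-1}}{[(j-1)!]^2}\;,\qquad G_1=\Gamma(1-\e)\Gamma(1+\e)\;,\\
 G_2=\frac{\Gamma(1+2\e)^2}{\Gamma(1+4\e)}\;,\qquad
 G_3=\frac{\Gamma(1-\e)\Gamma(1-2\e)}{\Gamma(1-3\e)}\;.
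\end{gather*}

The term $j=0$ of the series for $N$ vanishes for $\rho>0$, but it leaves an endpoint
contribution. To obtain it, we regulate the short-distance singularities at $u=0,1$ by a factor
$(u\bar u)^\delta$ and continue to $\delta=0$. The contribution of this term to $N/\rho$ is
\[
 -\frac{\Gamma(\e+\delta)\Gamma(-\e)}{2\e+\delta}\,\frac{\rho^{\delta-1}}{\Gamma(\delta)}
 \;\longrightarrow\;\frac{G_1}{2\e^3}\,\delta(\rho)\;.
\]
In $f$ it is multiplied by $\rho$ and drops out. With $z=1/s$ the density is therefore
$\sigma_e=-2\kappa C_A\,s^{2\e}\,\Sigma(z)$, where
\begin{equation}
 \Sigma(z)=\int_0^1d\rho\,\bar\rho^{-\e}(1+\rho z)^{2\e}
 \Big[\frac f{\bar\rho}-\frac N\rho+\frac{z\,(f+N)}{1+\rho z}\Big]-\frac{G_1}{2\e^3}\;.
 \label{eq:Sigma}
\end{equation}

The integral \eqref{eq:spectral} produces one more pole at $s\to\infty$. Thus $\Sigma(0)$ is
needed through $\mathcal O(\e)$, but $\Sigma(z)-\Sigma(0)$ only through $\mathcal O(\e^0)$.
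Integrating the series \eqref{eq:N} and \eqref{eq:f} term by term gives
\begin{equation}
 -2\kappa\Sigma(0)=\frac{3\kappa G_1-G_2G_3}{\e^3}-\frac{2\kappa G_1}{\e}\,T\;,\qquad
 T=\sum_{j\ge1}\frac{t_j\,(j-1)!}{(1-\e)_j}\,\frac{5j+6\e}{j(j+2\e)}\;.
 \label{eq:Sigma0}
\end{equation}
The required expansions are
\begin{align*}
 T&=\sum_{j\ge1}\Big[\frac5{j^2}+\frac{\e}{j^3}
 +\e^2\Big(\frac9{j^4}-\frac{10}{j^2}\sum_{m<j}\frac1{m^2}\Big)\Big]+\dots
 =5\zeta_2+\zeta_3\e+\tfrac32\zeta_4\e^2+\dots\;,\\
 \kappa G_1&=1+2\zeta_2\e^2+2\zeta_3\e^3+9\zeta_4\e^4+\dots\;,\\
 G_2G_3&=1-6\zeta_2\e^2+10\zeta_3\e^3-27\zeta_4\e^4+\dots
\end{align*}
For the $z$-dependent part, an integration by parts gives
\begin{equation}
 \Sigma(z)-\Sigma(0)=\int_0^1d\rho\,z(1+\rho z)^{2\e-1}M(\rho)\;,\quad
 M=\bar\rho^{-\e}(f+N)+2\e\int_\rho^1d\varrho\,\bar\varrho^{-\e}
 \Big[\frac{f(\varrho)}{\bar\varrho}-\frac{N(\varrho)}{\varrho}\Big].
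\end{equation}
The range of $u$ shrinks to a point at $\rho=1$, so $f(1)=0$ and the integrand may be expanded
in $\e$. Eqs.~\eqref{eq:N} and \eqref{eq:f} then combine to
\begin{equation}
 \kappa M=-\frac{\rho^{-2\e}}{\e^2}+6\big[\zeta_2-\Li_2(\rho)\big]+\mathcal O(\e)\;.
\end{equation}
The last two integrals follow from their Taylor series in $z$. Let $l=\ln(1+z)$, and let
$S_{n,p}$ denote the Nielsen polylogarithms. With all polylogarithms at argument $-z$,
\begin{equation}
\begin{split}
 \int_0^1d\rho\,z(1+\rho z)^{2\e-1}\rho^{-2\e}
 &=l+\e\,(l^2-2\Li_2)+\e^2\big(\tfrac23l^3-4\Li_3+4S_{1,2}\big)+\dots\;,\\
 \int_0^1d\rho\,\frac{z\,[\zeta_2-\Li_2(\rho)]}{1+\rho z}&=-\Li_3-S_{1,2}\;.
\end{split}
\label{eq:lastints}
\end{equation}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
class & $c(\e)$ & $r(z)$\\ \hline
(b) & $\frac1{\e^3}$ & $\frac{2l}{\e^2}+\frac{2l^2}{\e}+\frac43l^3$\\
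(c) & $\frac1{\e^3}-\frac{4\zeta_2}{\e}-8\zeta_3-16\zeta_4\e$
    & $-\frac{2l^2}{\e}-\frac83l^3-8\zeta_2l$\\
(d) & $-\frac4{\e^3}$
    & $-\frac{4l}{\e^2}-\frac{2l^2-4\Li_2}{\e}-\frac23l^3+4l\,\Li_2-4\Li_3-4S_{1,2}$\\
(e) & $\frac2{\e^3}+\frac{2\zeta_2}{\e}-6\zeta_3+\zeta_4\e$
    & $\frac{2l}{\e^2}+\frac{2l^2-4\Li_2}{\e}+\frac43l^3+4\Li_3+20S_{1,2}$\\ \hline
sum & $-\frac{2\zeta_2}{\e}-14\zeta_3-15\zeta_4\e$
    & $-\frac23l^3+4l\,\Li_2+16S_{1,2}-8\zeta_2l$\\ \hline
\end{tabular}
\caption{\textit{Contributions $C_As^{2\e}[c(\e)+r(z)]$ to the density $\sigma$, with $r(0)=0$.
The polylogarithms have argument $-z$. Row (b) is the last term of Eq.~\eqref{eq:ab}, rows (c)
and (d) are the expansions of Eqs.~\eqref{eq:c} and \eqref{eq:d}, and row (e) follows from
Eqs.~\eqref{eq:Sigma0}--\eqref{eq:lastints}.}}
\label{tab:sum}
\end{center}
\end{table}

The \emph{sum of all classes} is formed in Table~\ref{tab:sum}. All poles in $r(z)$ cancel.
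We return to $w=1/(1+s)$ using $l=-\ln\bar w$, $\Li_2(-z)=-\Li_2(w)-l^2/2$ and
$S_{1,2}(-z)=S_{1,2}(w)+l^3/6$. Adding the first term of Eq.~\eqref{eq:ab} gives
\begin{equation}
 \sigma=(1+s)^{2\e}\Big[\frac{\beta_0}{\e^2}+\frac K\e+e_2+e_3\e\Big]+C_A\,\varphi(w)\;,\qquad
 \varphi=16S_{1,2}(w)+4\ln\bar w\,\big[\Li_2(w)+\zeta_2\big]\;,
 \label{eq:sigma}
\end{equation}
up to terms whose integral vanishes for $\e\to0$. The constants are
\begin{gather*}
 K=\tfrac53\beta_0+C_A\big(\tfrac43-2\zeta_2\big)\;,\qquad
 e_2=\tfrac{28}9\beta_0+C_A\big(\tfrac{32}9-14\zeta_3\big)\;,\\
 e_3=\tfrac{164}{27}\beta_0+C_A\big(\tfrac{208}{27}-15\zeta_4\big)\;.
\end{gather*}
The first term of Eq.~\eqref{eq:sigma} integrates to $J_{2\e}$. The second gives $C_AF(x)$, with
\begin{equation}
 F(x)=\int_0^1\frac{dw\,\varphi(w)}{w(1-Yw)}
 =-11\zeta_4+\sum_{j\ge1}\frac{Y^j}{j}\Big[8\zeta_3-8\zeta_2h_1(j)-\frac{8h_{11}(j)}{j}+4h_{21}(j)\Big]\;.
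\end{equation}
The moments of $\varphi$ are expressed here by $h_1(j)=\sum_{m\le j}1/m$ and
$h_{p1}(j)=\sum_{m\le j}h_1(m)/m^p$. In terms of polylogarithms of $\bar x=Y/(Y-1)$, the four
sums are
\begin{align*}
 \sum\frac{Y^j}j&=\ln x\;,&
 \sum\frac{h_{11}Y^j}{j^2}&=-\Li_4+\ln x\,\Li_3+\tfrac12\Li_2^2\;,\\
 \sum\frac{h_1Y^j}j&=-\Li_2\;,&
 \sum\frac{h_{21}Y^j}{j}&=-\Li_4-\tfrac12\Li_2^2+2S_{2,2}\;,
\end{align*}
as is verified by differentiation. By analytic continuation, for all $0<x\le1$,
\begin{equation}
 F(x)=4\Li_4(\bar x)+8S_{2,2}(\bar x)-8\ln x\,\big[\Li_3(\bar x)-\zeta_3\big]
 -6\Li_2^2(\bar x)+8\zeta_2\Li_2(\bar x)-11\zeta_4\;.
 \label{eq:F}
\end{equation}

It remains to \emph{renormalize}. We insert Eq.~\eqref{eq:ahat} into Eqs.~\eqref{eq:oneloop} and
\eqref{eq:spectral} and set $\ell=0$. The coefficient of $a_sC_F$ in $\ln W-\ln\tilde B$ is
$-2/\e^2+2\ln x/\e+2\Li_2(Y)-\zeta_2$, and that of $a_s^2C_F$ is
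\begin{equation}
\begin{split}
 &\frac{3\beta_0}{2\e^3}-\frac{2\beta_0\ln x+K}{2\e^2}+\frac{2K\ln x-e_2+\zeta_2\beta_0}{2\e}\\
 &\quad+2\beta_0\Li_3(Y)+2K\Li_2(Y)+e_2\ln x-\frac{e_3+\zeta_2K}2+\frac{\zeta_3\beta_0}3+C_AF(x)\;.
\end{split}
\label{eq:diff}
\end{equation}
The jet function is taken from Eqs.~(24), (39) and (41) of Ref.~\cite{JSS}, transformed to
position space with $y=\tau/2$. It obeys
$d\ln\tilde B/d\ln\mu=2\Gamma_{\rm cusp}\,\ell+4C_Fa_s+\gamma_1^Ba_s^2$, with
$\Gamma_{\rm cusp}=4C_F(a_s+Ka_s^2)$. At $\ell=0$ the bare function is accordingly
\begin{equation}
 \ln\tilde B=a_sC_F\Big[\frac2{\e^2}+\frac2\e+4+\zeta_2\Big]
 +a_s^2\Big[-\frac{3C_F\beta_0}{2\e^3}+\frac{C_F(K-2\beta_0)}{2\e^2}+\frac{\gamma_1^B}{4\e}+b_2\Big]\;,
 \label{eq:B}
\end{equation}
where
\begin{align*}
 \gamma_1^B&=C_F\beta_0\big(\tfrac{116}9-2\zeta_2\big)+C_FC_A\big(\tfrac{40}9-8\zeta_2-20\zeta_3\big)\;,\\
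 b_2&=C_F\beta_0\big(\tfrac{562}{27}+\tfrac56\zeta_2-\tfrac13\zeta_3\big)
 +C_FC_A\big(-\tfrac{88}{27}+\tfrac{14}3\zeta_2-10\zeta_3-\tfrac{17}2\zeta_4\big)\;.
\end{align*}
This is the only two-loop input taken from the literature. Adding Eqs.~\eqref{eq:diff} and
\eqref{eq:B} completes the calculation.

\section{Analytic results}

The poles of $\ln W$ do not depend on $\tau$. They are
\begin{equation}
 \ln Z=a_s\frac{\gamma_0}{2\e}+a_s^2\Big[-\frac{\beta_0\gamma_0}{4\e^2}+\frac{\gamma_1}{4\e}\Big]\;,\qquad
 \begin{aligned}
 \gamma_0&=4C_F(1+\ln x)\;,\\ \gamma_1&=K\gamma_0+8C_FC_A(\zeta_3-1)\;.
 \end{aligned}
 \label{eq:Z}
\end{equation}
After they are subtracted, and the dependence on $\ell$ is restored from Eq.~\eqref{eq:ahat}, we find
\begin{equation}
 \ln W=a_s\big[\gamma_0\ell+w_1\big]
 +a_s^2\big[\beta_0\gamma_0\ell^2+(\gamma_1+2\beta_0w_1)\,\ell+w_2\big]+\mathcal O(a_s^3)\;.
 \label{eq:lnW}
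\end{equation}
The one-loop term is $w_1=C_F[4+2\Li_2(Y)]$. With $Y=1-1/x$ and $\bar x=1-x$, the two-loop term is
\begin{equation}
\boxed{\begin{aligned}
 w_2(x)={}&C_F\beta_0\Big[2\Li_3(Y)+\frac{10}3\Li_2(Y)+\frac{28}9\ln x+\frac{160}9\Big]\\
 &+C_FC_A\Big[4\Li_4(\bar x)+8S_{2,2}(\bar x)-8\ln x\,\Li_3(\bar x)-6\Li_2^2(\bar x)
 +8\zeta_2\Li_2(\bar x)\\
 &\qquad+\Big(\frac83-4\zeta_2\Big)\Li_2(Y)+\Big(\frac{32}9-6\zeta_3\Big)\ln x
 -\frac{64}9+4\zeta_2-10\zeta_3-\frac{19}2\zeta_4\Big]\,.
\end{aligned}}
\label{eq:w2}
\end{equation}
All functions in it are real in the physical range $0<x\le1$.

The dependence on the virtuality follows from the proper-time integral in Eq.~\eqref{eq:fact},
\[
 -i\Delta_t\int_0^\infty d\tau\,e^{i\Delta_t\tau}e^{\eta\ell}=e^{\eta L}\,e^{\gamma_E\eta}\,\Gamma(1+\eta)\;,
 \qquad L=\ln\frac{\mu\,m_t}{\mu_t^2-p_t^2}\;.
\]
It maps $\ell\to L$ and $\ell^2\to L^2+\zeta_2$. Each resonance therefore multiplies the amplitude
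by $\cS=1+a_s\cS^{(1)}+a_s^2\cS^{(2)}$, where $\cS^{(1)}=\gamma_0L+w_1$ and
\begin{equation}
 \cS^{(2)}=\tfrac12(\gamma_0L+w_1)^2+\tfrac12\zeta_2\gamma_0^2+\beta_0\gamma_0(L^2+\zeta_2)
 +(\gamma_1+2\beta_0w_1)L+w_2\;.
 \label{eq:S2}
\end{equation}
Let $\mathcal F^{(k)}_{\rm fact}$ be the coefficient of $a_s^k$ in the minimally subtracted finite
remainder of $\mathcal M_{\rm fact}$. For each colour flow, and for each assignment of the jet to the
production or to one of the decays, the two-loop finite remainder of \proc{} in the DPA is
\begin{equation}
 \mathcal F^{(2)}=\mathcal F^{(2)}_{\rm fact}
 +\big(\cS_t^{(1)}+\cS_{\bar t}^{(1)}\big)\mathcal F^{(1)}_{\rm fact}
 +\big(\cS_t^{(2)}+\cS_{\bar t}^{(2)}+\cS_t^{(1)}\cS_{\bar t}^{(1)}\big)\mathcal F^{(0)}_{\rm fact}\;.
 \label{eq:master}
\end{equation}
Apart from the factors calculated here, the right-hand side contains only on-shell amplitudes and
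the two resonant propagators.

The result passes four checks. First, Eq.~\eqref{eq:oneloop} reproduces the one-loop correction in
Eq.~(15) of Ref.~\cite{ABGS} to all orders in $\e$, for a single charged line through the resonance.

Second, the poles of $W$ must convert the infrared singularities of the on-shell dipoles $(i,t)$ and
$(t,f)$ into those of the massless dipole $(i,f)$. With the anomalous dimensions of Ref.~\cite{BN},
this requires $a_s\gamma_0+a_s^2\gamma_1=\Gamma_{\rm cusp}\ln x-2\gamma^Q$, where
\[
 \gamma^Q=-2C_Fa_s+C_F\Big[C_A\Big(4\zeta_2-\frac{98}9-4\zeta_3\Big)+\frac{20}9n_f\Big]a_s^2\;.
\]
Eq.~\eqref{eq:Z} satisfies this condition, which was not imposed in the calculation.

Third, the fermion-loop terms can be obtained without the jet function. The self-energy term of
Eq.~\eqref{eq:webs}, integrated over the whole contour, equals
\[
 \frac{\Pi}{\e^2(1-2\e)}\Big[\frac1{1-4\e}+\frac1{2\e}+J_{2\e}\Big]\;.
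\]
After coupling renormalization its $n_f$ part reproduces the first line of Eq.~\eqref{eq:w2},
including the constant $160/9$.

Fourth, the weight-four constant in Table~\ref{tab:sum}, which is not constrained by any pole, can be
tested separately. The limit $x\to0$ is equivalent to $v^2\to0$. The term proportional to $x^{-2\e}$
comes from $s\to\infty$ and describes a contour of three light-like segments. Dividing its
highest-weight part by the corresponding one-loop term evaluated at $2\e$ gives
\[
 \frac{\Gamma(1-\e)^2}{\Gamma(1-2\e)}\,C_A\big(-2\zeta_2-14\zeta_3\e-15\zeta_4\e^2\big)
 =2C_A\big(-\zeta_2-7\zeta_3\e-5\zeta_4\e^2\big)+\mathcal O(\e^3)\;.
\]
For light-like polygons in $\mathcal N=4$ super Yang--Mills theory, the two-loop iteration function is
$-\zeta_2+7\zeta_3\e-5\zeta_4\e^2$, see Eq.~(3.19) of Ref.~\cite{ABHKST}. That reference expands in
$2C_Aa_s$ and uses the opposite sign of $\e$, so all three coefficients agree.

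For observables that do not resolve the top-quark virtualities, $|\cS|^2$ is averaged over the
Breit--Wigner distribution. By Parseval's identity this average equals
$\Gamma_t\int_0^\infty d\tau\,e^{-\Gamma_t\tau}|W|^2$. With this weight ${\rm Re}\,\ell$ has mean
$L_\Gamma=\ln(\mu/2\Gamma_t)$ and variance $\zeta_2$, while ${\rm Im}\,\ell=\pi/2$. Each resonance then
contributes the factor
\begin{equation}
\begin{split}
 \langle|\cS|^2\rangle=1+2a_s(\gamma_0L_\Gamma+w_1)
 +2a_s^2\Big[&(\gamma_0L_\Gamma+w_1)^2+\zeta_2\gamma_0^2
 +\beta_0\gamma_0\big(L_\Gamma^2-\tfrac12\zeta_2\big)\\
 &+(\gamma_1+2\beta_0w_1)L_\Gamma+w_2\Big]\;.
\end{split}
\label{eq:avg}
\end{equation}
This fixes the coefficients of $\ln^2\Gamma_t$ and $\ln\Gamma_t$, as well as the constant, at every
on-shell phase-space point. For massless bottom quarks and at leading colour, it is the differential
counterpart of the contribution inferred numerically in Ref.~\cite{BGKLS}.

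As reference values for an implementation, Eq.~\eqref{eq:w2} gives
\[
 w_2(1)=C_F\,(17.778\,\beta_0-22.834\,C_A)\;,\qquad
 w_2(\tfrac12)=C_F\,(11.077\,\beta_0-6.078\,C_A)\;.
\]
For $C_A=2C_F=3$ and $n_f=5$ both values are close to $100$. With $\alpha_s(m_t)\approx0.108$, the term
$w_2$ alone then changes the squared amplitude by $2a_s^2[w_2(x_t)+w_2(x_{\bar t})]\approx3\%$ at these
angles. For comparison, the parameters $m_t=173.3\gev$ and $\Gamma_t=1.3542\gev$ of Ref.~\cite{Kraus}
give $\Gamma_t/m_t\approx0.8\%$. The $3\%$ is a scheme-dependent virtual correction and not a shift of
the cross section. In inclusive observables the virtual non-factorizable terms cancel against real
emission~\cite{FKM}. A calculation with exact real radiation needs them for this cancellation to take
place.

\section{Conclusions}

We have calculated the two-loop non-factorizable QCD corrections to \proc{} at leading colour, with
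their full dependence on the angles and on the top-quark virtualities. Through Eq.~\eqref{eq:master},
the resonant two-loop amplitude is now determined by on-shell production and decay amplitudes. The same
formula applies to off-shell $t\bar t$ production without a jet, where these corrections had been
identified as the main missing ingredient at NNLO~\cite{BGKLS,ABGS}.

The result is an amplitude and not yet a cross section. An NNLO prediction still requires the
spin-correlated combination of the on-shell amplitudes and the numerical integration of the real
corrections. Terms of relative order $1/N_c^2$, which couple the two resonances, have not been
calculated. Single-resonant and non-resonant two-loop contributions lie outside the DPA, and they matter
in regions such as the far tail of the $M_{be^+}$ distribution. Close to the resonances,
Eq.~\eqref{eq:S2} supplies the two-loop virtual distortion of the line shape that enters determinations
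of the top-quark mass.

\end{document}
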